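# All Hopf–Galois structures on dihedral extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohl counted the Hopf–Galois structures of dihedral type on a Galois extension whose group is the dihedral group $D_n$ of order $2n$. We determine the structures of every type, for every $n$, and give a closed formula for their total number. We also count the isomorphism classes of skew braces with multiplicative group $D_n$. The proofs use no computer calculation.

## 1. Introduction

Let $\mathcal H(n,N)$ be the number of Hopf–Galois structures of type $N$ on a Galois extension with group $D_n$. In Kohl's notation this is $|R(D_n,[N])|$. Let $\mathcal H(n)$ be the sum over all types. Write $Z_j$ for the cyclic group of order $j$, and put $\Upsilon_j=\{u\in\mathbb Z/j: u^2=1\}$.

### Previous results

For general $n$, two kinds of type have been treated.

* **Dihedral type.** Kohl [10] proved that $\mathcal H(n,D_n)/|\Upsilon_n|$ equals $1$, $n+1$, $n/2+1$ or $n/2+2$ according as $\gcd(n,8)=1,2,4$ or $8$. Koch and Truman [8] recently reproved this and classified the corresponding skew braces.
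* **Abelian types.** Byott and Ferri [4] counted these structures and the corresponding braces.

Other results restrict $n$. Alabdali and Byott [1] treat all types when $2n$ is squarefree. Arvind and Panja [2] treat the types $Z_n\rtimes Z_2$ when $n$ is odd and its radical is a Burnside number. Small degrees have been enumerated by computer [5, 11].

To my knowledge, neither $\mathcal H(n)$ nor the list of possible types was known for general $n$, or even for general powers of $2$.

### New results

Throughout, $n=dm$ with $d=2^k$ and $m$ odd. The letter $q$ runs over the maximal prime power divisors of $m$, and $\omega$ is their number.

**Theorem A.** For every $n\ge3$,
$$\mathcal H(n)=A_k\prod_q(q+2)+B_k\prod_q 3q+F_k\prod_q(5q+2),$$
with the following coefficients.

| $k$ | 0 | 1 | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|---|---|
| $A_k$ | 1 | 1 | 2 | 4 | 8 | $d/2$ |
| $B_k$ | 0 | 2 | 12 | 64 | 320 | $24d$ |
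| $F_k$ | 0 | 1 | 16 | 192 | 480 | $28d+32$ |

For example, $\mathcal H(8)=260$, $\mathcal H(16)=808$, and $\mathcal H(2^k)=105\cdot2^{k-1}+32$ for $k\ge5$.

The count by type uses a list of pairs $(P,X)$ with multiplicities. Here $P$ is a group of order $2d$ and $X\le\operatorname{Hom}(P,\pm1)$. The group $X$ may contain a distinguished nontrivial character $\varepsilon$. There are three kinds of pair:

* (A) $X=\{1,\varepsilon\}$;
* (B) $X=\{1,\chi\}$ has order 2 and does not contain $\varepsilon$;
* (F) $|X|=4$ and $\varepsilon\in X$.

For $k=0$ the list is $Z_2$ of kind A, once. For $k=1$ it is $Z_4$ of kind A once, $Z_4$ of kind B twice, and $Z_2^2$ of kind F once.

For $k\ge2$ put $\ell=d/2$. Let $\mathrm Q$, $\mathrm{SD}$ and $\mathrm{Mod}$ be the generalised quaternion, semidihedral and modular groups of order $2d$, and let
$$E_{ij}=\langle r,x,v\mid r^\ell=1,\ xrx^{-1}=r^{-1},\ v\text{ central},\ x^2=r^{i\ell/2},\ v^2=r^{j\ell/2}\rangle,$$
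$$W(w)=\langle r,t\mid r^\ell=1,\ trt^{-1}=r^w,\ t^4=r^{-1-w}\rangle .$$
The list is Table 1. The column "kernel" gives $\ker\varepsilon$ for kinds A and F, and $\ker\chi$ for kind B. For kind F we have $X=\operatorname{Hom}(P,\pm1)$, except that for $P=E_{ij}$ it consists of the characters trivial on $r$. The last column refers to the cases of Section 3.

**Table 1.**

| Kind | $P$ | kernel | $k=2$ | $k=3$ | $k=4$ | $k\ge5$ | Case |
|---|---|---|---|---|---|---|---|
| A | $Z_{2d}$ | cyclic | 2 | 4 | 8 | $d/2$ | I |
| F | $Z_d\times Z_2$ | cyclic | 4 | 16 | 32 | $2d$ | I |
| F | Mod | cyclic | – | 16 | 32 | $2d$ | I |
| F | $D_d$, Q (each) | cyclic | 2 | 8 | 8 | 8 | I |
| F | SD | cyclic | – | 16 | 16 | 16 | I |
| F | $D_d$ | dihedral | 4 | 16 | 32 | $2d$ | II |
| F | SD | dihedral | – | 16 | 32 | $2d$ | II |
| F | Q, SD (each) | quaternion | – | 16 | 32 | $2d$ | II |
| F | $E_{00},E_{01}$ (each) | $\langle r,x\rangle$ | 2 | 16 | 64 | $4d$ | II |
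| F | $E_{10},E_{11}$ (each) | $\langle r,x\rangle$ | – | 16 | 64 | $4d$ | II |
| B | $W(1)$ | $\langle r,t^2\rangle$ | 4 | 16 | 32 | $2d$ | III |
| B | $W(1+\ell/2)$ | $\langle r,t^2\rangle$ | – | – | 32 | $2d$ | III |
| B | $W(-1+\ell/2)$ | $\langle r,t^2\rangle$ | – | – | 64 | $4d$ | III |
| B | $W(-1)$ | $\langle r,t^2\rangle$ | – | 16 | 64 | $4d$ | III |
| B | $W(-1)$ | $\langle r,t^2\rangle$ | 4 | 16 | 64 | $4d$ | IV |
| B | $E_{00}$ | $\langle r,v\rangle$ | 4 | 8 | 32 | $4d$ | IV |
| B | $E_{10}$ | $\langle r,v\rangle$ | – | 8 | 32 | $4d$ | IV |

**Theorem B.** Take a pair $(P,X)$ from the list, counted with multiplicity, and choose $\chi_q\in X$ for each $q$. This choice contributes exactly $\prod_q w_q(\chi_q)$ Hopf–Galois structures, where
$$w_q(1)=q,\qquad w_q(\varepsilon)=2,\qquad w_q(\chi)=2q\ \text{ otherwise}.$$
They have type $(\prod_qZ_q)\rtimes P$, with $P$ acting on $Z_q$ through $\chi_q$. Every Hopf–Galois structure on a $D_n$-extension arises exactly once in this way.

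This determines $\mathcal H(n,N)$ for every group $N$. Kohl's theorem is the case $N=D_n$.

**Theorem C.** For $n\ge3$, the number of isomorphism classes of skew braces with multiplicative group $D_n$ is as follows.

| $k=0$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k\ge5$ |
|---|---|---|---|---|---|
| $3^\omega$ | $\frac12(5\cdot3^\omega+7^\omega)$ | $6\cdot3^\omega+8\cdot7^\omega$ | $13\cdot3^\omega+56\cdot7^\omega$ | $25\cdot3^\omega+72\cdot7^\omega$ | $29\cdot3^\omega+72\cdot7^\omega$ |

We construct the additive group together with the structure, instead of fixing it in advance. Subgroups of index 2 also organise the arguments of [10, 8], and the reduction to the 2-part parallels [4]. Applying theorems on factorised groups to this kind of problem is an idea I take from [3, 14].

## 2. Preliminaries

A *structure* on a finite group $(G,\circ)$ is a second group law on $G$, written by juxtaposition, such that
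$$g\circ(ab)=(g\circ a)\,g^{-1}(g\circ b).$$
In other words, it makes $G$ a skew brace. We call $N=(G,\cdot)$ the *additive group*. Powers, inverses and $\langle\ \rangle$ refer to $N$, while $\bar g$ is the $\circ$-inverse.

By the Greither–Pareigis theorem [6], in the form given in [13], Hopf–Galois structures of type $N$ on a $G$-Galois extension correspond bijectively to structures on $G$ with additive group isomorphic to $N$. Isomorphism classes of skew braces are the $\operatorname{Aut}(G)$-orbits of structures.

The axiom says that left $\circ$-multiplications are *affine*, that is, of the form $y\mapsto a\varphi(y)$ with $\varphi\in\operatorname{Aut}N$. It suffices to check this on generators of $G$. Any regular affine action of $G$ on a group gives a structure, by transport along $g\mapsto g(1)$.

Define homomorphisms $\lambda,\rho:G\to\operatorname{Aut}N$ by
$$g\circ a=g\lambda_g(a)=\rho_g(a)g .$$
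Conjugation by $g$ in $N$ is $\operatorname{inn}(g)=\rho_g\lambda_g^{-1}$. Reversing the additive law gives the *opposite* structure, which interchanges $\lambda$ and $\rho$.

A *left ideal* is a $\lambda$-invariant subgroup $I$ of $N$. It is also a subgroup of $G$, and $g\circ I=gI$. It is *strong* if it is normal in $N$, or equivalently $\rho$-invariant. It is an *ideal* if it is moreover normal in $G$, and then $G/I$ inherits a structure. The strong left ideals are the normal subgroups of $\Gamma=N\rtimes_\lambda G$ lying in $N$. In particular, characteristic subgroups of strong left ideals are strong left ideals.

From now on $G=D_n$, where we allow $n\geq1$. Let $C$ be its rotation subgroup, $\varepsilon:G\to\pm1$ the character with kernel $C$, and $R=[G,G]$ the group of $\circ$-squares of $C$. A strong left ideal contained in $C$ is an ideal. Let $X$ be the group of maps $G\to\pm1$ that are homomorphisms for both laws. Its nontrivial elements correspond to the ideals of index 2.

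**Lemma 1.** Let $I$ be an additively cyclic ideal. The restrictions of $\lambda_g$, $\rho_g$ and $\operatorname{inn}(g)$ to $I$ have square 1, and they are trivial for $g\in R$. If $I\le R$, the two laws agree on $I$.

*Proof.* Since $\operatorname{Aut}(I,\cdot)$ is abelian, all three restrictions are homomorphisms on $G$ that factor through $G/R$. ∎

**Lemma 2.** Let $H$ have index 2 in $G$, let $t\notin H$ be an involution of $G$, and put $h'=t\circ h\circ t$. Fix a structure on $H$. Its extensions to $G$ correspond bijectively to the triples $\alpha,\beta\in\operatorname{Aut}(H,\cdot)$, $c\in H$ such that, with $\theta=\beta\alpha$,

* (E1) $\alpha^2=\beta^2=1$, $\ \alpha\lambda_h\alpha=\lambda_{h'}$, $\ \beta\rho_h\beta=\rho_{h'}$;
* (E2) $\alpha(c)=\beta(c)=c^{-1}$, $\ \theta^2=\operatorname{inn}(c)$;
* (E3) $h\circ c=\beta(h')\,\theta(h)^{-1}c\,\alpha(h')$

for all $h\in H$. It suffices to check these for generators $h$ of $(H,\circ)$. The correspondence is $\alpha=\lambda_t|_H$, $\beta=\rho_t|_H$, $c=t^2$, and then $\theta=\operatorname{inn}(t)|_H$.

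*Proof.* In any extension $H$ is an ideal, and (E1) is clear. Condition (E2) follows from $\lambda_t(t)=\rho_t(t)=t^{-1}$. Since $h\circ t=t\circ h'$, the element $\lambda_h(t)$ equals
$$t_h:=h^{-1}t\,\alpha(h')=h^{-1}\beta(h')\,t .$$
Condition (E3) is the equation $t_h^2=\lambda_h(c)$. The triple determines the extension, because $t\circ y=t\alpha(y)$ for $y\in H$.

Conversely, suppose the conditions hold for generators $h$. By (E2) there is a group $N=H\cup tH$ with $t^2=c$ and $\operatorname{inn}(t)|_H=\theta$. As $\alpha\theta\alpha=\theta^{-1}$ and $\alpha(c)=c^{-1}$, we can extend $\alpha$ to $N$ by $t\mapsto t^{-1}$. By (E1), on $H$ we have
$$\operatorname{inn}(t_h)\lambda_h=\operatorname{inn}(h)^{-1}\beta\rho_{h'}\alpha=\lambda_h\theta .$$
Together with (E3), this shows that $\lambda_h$ extends to $N$ by $t\mapsto t_h$.

Identify $t\circ y\in G$ with $t\alpha(y)\in N$. The affine involution $t\alpha(\cdot)$ is left $\circ$-multiplication by $t$. The affine map $h\lambda_h(\cdot)$ sends $y$ to $h\circ y$ and $t\alpha(y)$ to $t\alpha(h'\circ y)$, so it is left $\circ$-multiplication by $h$. ∎

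## 3. Dihedral 2-groups

In this section $G=D_d$ with $d=2^k$. Isomorphisms are required to preserve $C$, which is automatic for $k\ge2$. For $k\ge1$ the reflections form two conjugacy classes, each a coset of $R$. A structure with $|X|=4$ is *symmetric* if one of its automorphisms interchanges these classes.

**Proposition 3.** The pairs $(N,X)$ of the structures on $D_d$ are, with multiplicity, those listed in Section 1. The numbers of isomorphism classes are as follows.

| $k$ | 0 | 1 | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|---|---|
| kind A or B | 1 | 2 | 4 | 9 | 21 | 25 |
| kind F, symmetric | 0 | 1 | 4 | 8 | 8 | 8 |
| kind F, not symmetric | 0 | 0 | 6 | 52 | 68 | 68 |

We prove this together with the following statement, by induction on $k$.

> $(*)$ Suppose $X=\{1,\chi\}$ with $\chi\ne1,\varepsilon$. Let $s\in\ker\chi$ and $t\notin\ker\chi$ be reflections. Then no automorphism of $N$ preserving $\ker\chi$ conjugates $\lambda_s$ to $\lambda_t$.

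By conjugacy in $G$, it suffices to check $(*)$ for one pair $(s,t)$.

The case $k=0$ is trivial. For $k=1$, all four group laws on $G$ with identity 1 are structures, since the Klein group is normal in the symmetric group $S_4$. One of them is $\circ$. The other three are cyclic, one for each subgroup of order 2. In $(*)$ we then have $\lambda_s=1\ne\lambda_t$.

Now let $k\ge2$ and $\ell=d/2=|R|$. Since $\Gamma$ is a 2-group, any chain of strong left ideals can be refined to one with all indices 2. In particular $X\neq1$, and if $C$ is an ideal then so is $R$.

**Lemma 4.** If $R$ is an ideal, it is additively cyclic and the two laws agree on it.

*Proof.* If $(R,\cdot)$ is not cyclic, refining above its Frattini subgroup gives an ideal $I$ with $(R/I,\cdot)\cong Z_2^2$. The 2-group $G$ acts on $R/I$ via $\lambda$ through a group of order at most 2, so $R$ acts trivially. The two laws therefore agree on $R/I$. This is impossible because $(R/I,\circ)$ is cyclic. The last assertion is Lemma 1. ∎

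We distinguish four cases. In Cases I and II, $x$ is a generator of $(C,\circ)$, $t$ is a reflection, and we apply Lemma 2 with $H=C$. The group $\operatorname{Aut}G$ is transitive on such pairs $(x,t)$. Hence two structures are isomorphic exactly when they have the same parameters for suitable choices of generators.

### Case I: $C$ is an additively cyclic ideal

Identify $(C,\cdot)$ with $\mathbb Z/d$ so that $x=1$. Then $\lambda_x=\rho_x$ is multiplication by some $u\in\Upsilon_d$. Since $x\circ x=1+u$ generates $R$, we have $u\equiv1\pmod 4$. Thus $u=1$, or $d\ge8$ and $u=1+\ell$. Conversely, for these $u$ the map $y\mapsto1+uy$ is a $d$-cycle and defines a structure on $C$.

As $x'=-u$, the conditions of Lemma 2 become
$$\alpha,\beta\in\Upsilon_d,\qquad(1+\alpha)c=(1+\beta)c=0,\qquad(1+\alpha)(1+\beta)=(1-u)c .$$
The solutions are:

* (a) $c$ odd, $\alpha=\beta=-1$, $u=1$;
* (b) $c$ even, $\alpha\equiv\beta\equiv-1\pmod4$, $u$ arbitrary;
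* (c) $c\in\{0,\ell\}$, $\alpha\equiv-\beta\pmod 4$, $u$ arbitrary;
* (d) $d=4$, $c\in\{0,2\}$, $\alpha=\beta=1$.

Here $N=\langle x,t\mid x^d=1,\ txt^{-1}=x^{\alpha\beta},\ t^2=x^c\rangle$. Solution (a) gives $d/2$ cyclic structures of kind A. The others have $N/R\cong Z_2^2$ and are of kind F.

For $d\ge8$, (b) gives $2d$ structures of each of the types $Z_d\times Z_2$ and Mod, and (c) gives $8,8,16$ of types $D_d$, Q, SD. For $d=4$, (b) and (d) together give 4 of type $Z_4\times Z_2$, and (c) gives 2 each of types $D_4$ and Q.

*Isomorphism classes.* Changing $x$ multiplies $c$ by a unit. Replacing $t$ by $t\circ h$ replaces $(\alpha,\beta,c)$ by
$$(u^h\alpha,\ u^h\beta,\ c+(1+\alpha\beta)\alpha h).$$
So (a) is one class. In (b) and (d) we can arrange $c=0$, and this determines $t$ modulo $R$. These give 8 classes if $d\ge8$ and 2 if $d=4$, none symmetric. In (c), even $h$ changes nothing, and odd $h$ fixes the parameters exactly when $u=1$ and $\alpha\beta=-1$. This gives 8 symmetric and 12 other classes if $d\ge8$, and 4 symmetric classes if $d=4$.

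### Case II: $C$ is an ideal, not additively cyclic

By Lemma 4, $r=x\circ x$ generates $(R,\cdot)$. Write
$$x^2=r^e,\qquad xrx^{-1}=r^w,\qquad\lambda_x(r)=r^u,$$
with exponents in $\mathbb Z/\ell$. Then $e$ is even, $u,w\in\Upsilon_\ell$, and $(w-1)e=0$. Since $\lambda_x(x)=x^{-1}r$, applying $\lambda_x$ to $x^2=r^e$ gives $1+w=(1+u)e$. If $\ell\geq4$, this forces $w\equiv-1\pmod4$, hence $2e=0$, hence $w=-1$. The last two conclusions are trivial if $\ell=2$. So $(C,\cdot)$ is dihedral or quaternion.

Let $[a,i]$ be the automorphism $r\mapsto r^a$, $x\mapsto xr^i$. Then $[a,i][b,j]=[ab,i+aj]$, and
$$\lambda_x=[u,1+e],\qquad\rho_x=[-u,-1-e],\qquad x'=xr^{-u}.$$
Conversely, each such pair $(e,u)$ defines a structure on $C$. Indeed, $x\lambda_x(\cdot)$ interchanges the two cosets of $\langle r\rangle$, and its square acts on $\langle r\rangle$ as multiplication by $r$.

We make two normalisations.

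1. If $\ell\ge4$, passing to the opposite structure replaces the invariant $u$ by $-u$. We assume $u\equiv1\pmod4$ and double all counts.
2. Now $\lambda_x$ acts on $xR$ as an $\ell$-cycle. So exactly two of the $d$ reflections $t$ satisfy $\lambda_t(x)=x$. The automorphisms of $G$ fixing $x$ permute the reflections regularly. We may therefore assume $\lambda_t(x)=x$ and multiply the number of structures by $\ell$.

We have $c\in R$. Otherwise the Frattini subgroup $\Phi(N)$, which is a left ideal, would contain a generator of $(C,\circ)$, and $N$ would be cyclic.

Write $c=r^\gamma$, $\alpha=[a,0]$ and $\beta=[b,j]$, with $a,b\in\Upsilon_\ell$. The condition $(\alpha\lambda_x)^2=1$ says $a=-u$. The remaining conditions are
$$\begin{aligned}
\text{(E1)}\quad&(1+b)j=0,\quad(1-bu)(j-b)=0;\\
\text{(E2)}\quad&(1-u)\gamma=(1+b)\gamma=0,\quad(1-bu)j=-2\gamma;\\
\text{(E3)}\quad&(1+u)\gamma=1-bu .
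\end{aligned}$$

If $\ell=2$, then $e=0$ and $j,\gamma$ are arbitrary. The two solutions with $j=0$ give $E_{00}$ and $E_{01}$, and the two with $j=1$ give $D_4$. Each solution accounts for 2 structures.

If $\ell\ge4$, each solution accounts for $2\ell=d$ structures, and there are two possibilities.

* **$j$ even.** The solutions are $b=u$ and $e,j,\gamma\in\{0,\ell/2\}$. There is one choice of $u$ if $k=3$, and there are two if $k\ge4$. Here $\theta=[-1,j]=\operatorname{inn}(xr^{j/2})$. So $v=t(xr^{j/2})^{-1}$ is central and $v^2=r^{\gamma-e}$. Each of the four groups $E_{00},E_{01},E_{10},E_{11}$ occurs $2d$ times if $k=3$, and $4d$ times if $k\ge4$.
* **$j$ odd.** Then $b=-1$, and (E3) makes $\gamma$ odd, so $u=1$. The solutions are $e,\,j+1,\,\gamma-1\in\{0,\ell/2\}$. Here $t$ has additive order $d$, and $x^{-1}tx=t^{-1}r^{\gamma+j}$. If $\gamma+j=0$, then $N$ is $D_d$ or Q according as $e=0$ or $\ell/2$. Otherwise $N$ is SD. Each of the four values of $(e,\gamma+j)$ occurs $2d$ times.

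All these structures are of kind F.

*Isomorphism classes.* We have $\lambda_{r^i}=[1,(1+u)i]$. It follows that the normalised pairs of generators are $x_1=xr^f$, $t_1=tr^g$ with $2f=2g$, and that $r_1=x_1\circ x_1=r^{1+2f}$. For each solution above, substitution gives
$$x_1^2=r_1^e,\qquad t_1^2=r_1^\gamma,\qquad t_1x_1t_1^{-1}=\theta(xr^{-f})=x_1r_1^{\,j}.$$
So the parameters are invariants. No structure is symmetric, since all normalised reflections lie in $tR$. There are $4$, $2(8+8)=32$ and $2(16+8)=48$ classes for $k=2$, $k=3$ and $k\ge4$ respectively.

### Case III: $R$ is an ideal but $C$ is not

Now $N/R$ is cyclic. Its subgroup of order 2 is $H/R$, where $H$ is one of the two maximal subgroups of $G$ other than $C$. The structure is of kind B.

For each $H$ fix a reflection $t\notin H$. Then $s=t^2$ is one of the $\ell$ reflections in $H$, and $x=s\circ t$ generates $(C,\circ)$. Since $x\notin tR$, we have $\lambda_s(t)=tr$ for some $r\in R$.

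Let $\lambda_t,\lambda_s,\operatorname{inn}(t)$ act on $R$ with exponents $a,b,w\in\Upsilon_\ell$. From $\lambda_s(s)=s^{-1}$ we get $t^4=r^{-1-w}$. Also $x=t^3r$, $\lambda_x(t)=(tr)^{-1}$ and $\lambda_x(t^2)=t^2$, so
$$x\circ x=t^4r^{ab}=r^{ab-1-w}.\tag{1}$$
Thus $r$ generates $R$, and $N=W(w)$. The equation $\lambda_s^2(t)=t$ gives $b=-1$. The equation $\lambda_t(t^4)=t^{-4}$ gives
$$(1+a)(1+w)\equiv0\pmod\ell.\tag{2}$$

Conversely, let $a,w\in\Upsilon_\ell$ satisfy (2). The group $W(w)$ has order $2d$, and
$$\lambda_t:(r,t)\mapsto(r^a,t^{-1}),\qquad\lambda_s:(r,t)\mapsto(r^{-1},tr)$$
are automorphisms. The affine maps $T=t\lambda_t(\cdot)$ and $\Sigma=t^2\lambda_s(\cdot)$ are involutions, and together they act transitively on the four cosets of $\langle r\rangle$. The map $(\Sigma T)^2$ preserves each coset and commutes with right multiplication by $r$, so its order divides $\ell$. By the calculation (1), it is transitive on $\langle r\rangle$. Hence $s\mapsto\Sigma$, $t\mapsto T$ is a transitive, and so regular, action of $G$.

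Each pair $(a,w)$ therefore gives $2\ell=d$ structures, one for each $(H,s)$. They form one isomorphism class, since $\operatorname{Aut}G$ is transitive on generating pairs of reflections. The pair $(a,w)$ is an invariant by Lemma 1.

For $k=2$ there is one pair. For $k=3$, all four pairs satisfy (2). For $k\ge4$, each $w\equiv1\pmod 4$ admits two values of $a$, and each $w\equiv-1\pmod 4$ admits four. This gives the rows marked III, and $1$, $4$, $12$ classes respectively.

Finally, $\lambda_t$ acts trivially on $N/\Phi(N)$ and $\lambda_s$ does not. So $(*)$ holds.

### Case IV: $R$ is not an ideal

There is exactly one ideal $H$ of index 2, because two would intersect in $R$. Also $H\ne C$. So the structure is of kind B, and $(H,\circ)$ is dihedral with rotation subgroup $R$.

Choose a strong left ideal $J$ of index 2 in $H$. Then $J\neq R$. Take reflections $t\notin H$ and $s\in J$, and use the notation of Lemma 2. The three maximal subgroups of $(H,\circ)$ are $R$, $J$ and $J'=t\circ J\circ t$. Let $S$ be their intersection, and let $y$ generate $(R,\circ)$. In this case $\lambda_h$ and $\rho_h$ denote restrictions to $H$.

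**Step 1: $S$ is an ideal.** The automorphism $\alpha$ preserves $J$ and conjugates $\lambda_s$ to $\lambda_{s'}$, where $s'\notin J$. By $(*)$ for $H$, the subgroup $J$ is not the only ideal of index 2 in $H$. Hence $R$, $J$ and $J'$ are all ideals of $H$, and the two laws agree on $V=H/S\cong Z_2^2$.

These three ideals are precisely the $\lambda(H)$-invariant subgroups of index 2 in $(H,\cdot)$, and also precisely the $\rho(H)$-invariant ones. By (E1), $\alpha$ and $\beta$ permute them. So $S$ is an ideal of $G$. It is additively cyclic: either $S=1$, or Lemma 4 applies to $H$.

**Step 2: the action on $V$.** Both $\alpha$ and $\beta$ fix $sS$. Condition (E3) for $h=s$ gives $\alpha(s')\equiv\beta(s')$ modulo $S$, so they agree on $V$. They do not both preserve $R$, since $R$ is not an ideal of $G$. Hence both interchange $R$ and $J'$.

**Step 3: the structure on $H$.** By Lemma 1, $\lambda_y$, $\rho_y$ and $\operatorname{inn}(y)$ are trivial on $S$. Thus $R$ and $J'=\alpha(R)$ are additively abelian, and $S$ is central in $(H,\cdot)$.

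It follows that $\lambda_y(h)=h\varphi(h)$ for a homomorphism $\varphi:V\to S$. The values of $\varphi$ have order at most 2, so $\alpha$ fixes them. Also $\lambda_y^2=1$, so $\lambda_y$ commutes with $\alpha$ by (E1). Therefore $\varphi\alpha=\varphi$. Since $\alpha(y)\in ysS$, we get $\varphi(s)=1$, that is, $\lambda_y(s)=s$. The same argument with $\beta$ gives $\rho_y(s)=s$. Hence $y$ and $s$ commute, and $(H,\cdot)$ is abelian. We now write it with $+$.

For $h\in R$ we have $h+s=h\circ s=s\circ\bar h=s+\lambda_s(\bar h)$. Thus $\lambda_s(h)=\bar h=-\lambda_h^{-1}(h)$. Together with $\lambda_s(s)=-s$, this shows that $\lambda_s=-\lambda_y$ on $y$, $s$ and $S$, and hence on $H$. So $\lambda_s$ commutes with $\alpha$, and $\lambda_{s'}=\lambda_s$. As $s'\circ s$ generates $(R,\circ)$, we conclude that
$$\lambda_h=\rho_h=\varepsilon(h)\qquad(h\in H).$$

In particular $R$ and $J'$ are additively cyclic. We may therefore choose the reflection $s\in J$ so that
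$$H=\langle y\rangle\oplus\langle s\rangle\cong Z_\ell\times Z_2,\qquad J=\langle2y,s\rangle,\qquad S=2H.$$
Now $(*)$ holds, because $\lambda_s$ is trivial on $H/2H$ and $\alpha$ is not.

Conversely, each reflection $s\in H$ defines such a structure on $H$, together with $J$, by $h+s=h\circ s$ for $h\in R$. Put $z=(\ell/2)y$. If $\ell\ge4$, exactly $s$ and $s+z$ give the same data. Allowing for both choices of $H$, the number of triples ($H$, structure on $H$, $J$) is $\ell$ if $\ell\ge4$, and 4 if $\ell=2$. By Step 2, the structure on $G$ determines this triple.

**Step 4: the extensions.** Condition (E1) now says only that $\alpha^2=\beta^2=1$, and (E3) reads
$$h+\varepsilon(h)c=(\alpha+\beta)h'-\theta h+c .\tag{3}$$
We claim that, for involutions $\alpha,\beta$ acting on $V$ as in Step 2, conditions (E2) and (3) are equivalent to
$$\beta=-\alpha,\qquad2c=0,\qquad\alpha c=c.\tag{4}$$
Sufficiency is immediate, as is necessity when $\ell=2$.

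Let $\ell\ge4$. The involutions in question are
$$\alpha y=ay+s,\quad\alpha s=s+(1-a^2)y,\qquad a\in\mathbb Z/\ell,\quad a^2\equiv1\pmod{\ell/2}.$$
Let $b$ be the corresponding parameter of $\beta$. Then $\theta y=(ab+1-b^2)y$, and $\theta^2=1$ gives $a^2=b^2$. Thus $\alpha s=\beta s$ and $\theta s=s$.

Write $s'=s+gy$ with $g$ odd. Equation (3) for $h=s$ gives
$$-2c=g(a+b)y.$$
By (E2), $c$ is fixed by $\alpha$ modulo $S$, so $c=\gamma y+\kappa s$ with $\gamma$ even. Hence $a+b\equiv0$ and $a-b\equiv2\pmod4$. Now $0=(\alpha-\beta)c=\gamma(a-b)y$ forces $2c=0$. Therefore $b=-a$, which proves (4).

**Counting.** By (4), $t$ inverts $H$. So $N$ is $E_{00}$ if $c=0$, $E_{10}$ if $c=z$, and $W(-1)$ if $c\notin R$.

For $k=2$, $\alpha$ is unique and $c\in\{0,s\}$. This gives 4 structures of each of the types $E_{00}$ and $W(-1)$.

For $k=3$, $k=4$ and $k\ge5$ there are respectively $\iota=2,4,8$ values of $a$. The values $c=0,z$ are always allowed, and $c=s,s+z$ are allowed exactly when $a\in\Upsilon_\ell$. So $E_{00}$ and $E_{10}$ each occur $\ell\iota$ times, and $W(-1)$ occurs $2\ell|\Upsilon_\ell|$ times. These are the rows marked IV.

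*Isomorphism classes.* Neither $\alpha$ nor $c$ depends on the reflection $t\notin H$. For any choice of $(y,s)$ we can choose $t$ with $s'=y\circ s$, so that $(s,t)$ determines $y$. The classes therefore correspond to the pairs $(a,c)$ up to change of $(y,s)$. Changing $y$ has no effect. For $\ell\geq4$, replacing $s$ by $s+z$ changes $a$ to $a+\ell/2$, so there are $\iota+|\Upsilon_\ell|$ classes. Thus there are $2,4,8,12$ classes for $k=2,3,4$ and $k\ge5$ respectively.

Adding the four cases proves Proposition 3 and $(*)$. ∎

## 4. The odd part

Let $G=D_n$ be arbitrary, and let $O\le C$ be the subgroup of order $m$. We use three published results.

* A finite product of two subgroups, each with a cyclic subgroup of index at most 2, is soluble (Monakhov [12]).
* A finite product of two cyclic subgroups is supersoluble (Huppert [7]).
* Every structure on a cyclic group of odd prime power order is additively cyclic (Kohl [9]).

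The second result implies that *a finite group $K$ on which a cyclic group acts transitively by affine maps is supersoluble*. Indeed, let $Y$ be the cyclic group of affine maps and $Y_0\le\operatorname{Aut}K$ its group of linear parts. Then $K\rtimes Y_0=YY_0$.

**Proposition 5.** In every structure on $D_n$, the subgroup $O$ is an ideal on which the two laws agree.

*Proof.* We first show that $O$ is an ideal, by induction on $n$. The group $\Gamma$ is the product of the dihedral subgroups $\{(1,g)\}$ and $\{(g,g)\}$, so it is soluble. Let $M$ be a minimal nontrivial strong left ideal. It is additively an elementary abelian $p$-group on which $\Gamma$ acts irreducibly.

If $p$ is odd, then $M\le O$ is an ideal, and induction applied to $G/M$ finishes the argument. So let $p=2$.

We claim that $L=O\circ M=OM$ is a strong left ideal. If $M\le C$, this follows by induction. Otherwise $C$ acts transitively on $N/M$. Then $N/M$ is supersoluble and has a characteristic Hall $2'$-subgroup. Its preimage is a strong left ideal of order $m|M|$, which must be $O\circ M$.

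Next we show that $\lambda(O)$ and $\rho(O)$ act trivially on $M$.

* Suppose $M\le C$. The restrictions of $\lambda(M)$ and $\rho(M)$ to $M$ are the same 2-group, and it is normalised by both $\lambda(G)$ and $\rho(G)$. Its fixed points form a nontrivial strong left ideal, so it acts trivially. The laws then agree on $M$. Hence $|M|=2$, and the assertion is clear.
* Suppose $M$ contains a reflection. Then $(M,\circ)$ is dihedral, and Proposition 3 gives $|M|\le8$. If $|M|=8$, the laws differ on $M$, so the image of $\Gamma$ in $\mathrm{GL}_3(2)$ has even order. This is impossible, because soluble irreducible subgroups of $\mathrm{GL}_3(2)$ have order 7 or 21. Thus $|M|\le4$ and the laws agree on $M$. The kernels of the actions $\lambda$ and $\rho$ on $M$ then contain a reflection. They therefore contain its normal closure, which contains $O$.

Since $\operatorname{inn}(g)=\rho_g\lambda_g^{-1}$, the subgroup $M$ is central in $(L,\cdot)$. By Schur–Zassenhaus, $L=M\times U$ with $U$ characteristic of order $m$. So $U$ is a strong left ideal, and $U=O$.

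Now we show by induction on $|I|$ that every ideal $I\le O$ is additively cyclic. Let $I\neq1$. The group $(I,\cdot)$ is supersoluble, so its Sylow subgroup $I_1$ for the largest prime is characteristic, and hence an ideal. By Kohl's result, $I_1$ is additively cyclic. Since $O\le R$, Lemma 1 shows that $I_1$ is central in $(I,\cdot)$. Thus $I=I_1\times I_2$, where $I_2$ is characteristic of coprime order and is cyclic by induction.

Finally, apply Lemma 1 to $O$. ∎

Each structure on $G$ thus induces one on $\overline G=G/O=D_d$, with associated pair $(P,X)$, say. The subgroup $O_q\le O$ of order $q$ is an ideal. By Lemma 1, $\lambda$ and $\rho$ act on it through characters $\mu_q,\nu_q:\overline G\to\pm1$. Additive conjugation acts on it through $\chi_q=\mu_q\nu_q$, so $\chi_q\in X$. By Schur–Zassenhaus,
$$N\cong\Big(\prod_qZ_q\Big)\rtimes P,$$
with action given by the $\chi_q$.

**Proposition 6.** Fix a structure on $\overline G$ and characters $\mu_q,\nu_q$ with $\chi_q=\mu_q\nu_q\in X$. Structures on $G$ with these data exist if and only if $\varepsilon\in\{\mu_q,\nu_q\}$ for every $q$. In that case there are exactly $\prod_{q:\,\chi_q\ne\varepsilon}q$ of them, and they are all conjugate under $O$.

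*Proof.* The group $G$ is the fibre product over $\overline G$ of its quotients $D_{dq}$. By Proposition 5, every structure on $G$ descends to these quotients. Conversely, structures on them that agree on $\overline G$ have a fibre product. We may therefore assume $m=q$ and drop the subscripts.

For $y\in O$ and $g\in G$ we have
$$y\circ g=g\circ y^{\varepsilon(g)}=y^{\varepsilon(g)\nu(g)}g .$$
So $\lambda_y(g)=y^{f(g)}g$, where $f=\varepsilon\nu-1$. Since $\lambda_y$ is an automorphism,
$$f(gh)\equiv f(g)+\chi(g)f(h)\pmod q.$$
Thus $f$ is a 1-cocycle of the 2-group $N/O$ with values in $\mathbb Z/q$. It is therefore a coboundary: $f=\kappa(\chi-1)$ for some $\kappa$. Both $f$ and $\chi-1$ take values in $\{0,-2\}$, so $f=0$ or $f=\chi-1$. That is, $\nu=\varepsilon$ or $\mu=\varepsilon$.

Passing to opposites if necessary, assume $\nu=\varepsilon$, so that $\mu=\varepsilon\chi$. Then $\lambda(O)=1$, and $\lambda(G)$ is a 2-group. The number of Sylow 2-subgroups of $N$ is odd, so $\lambda(G)$ preserves one of them, say $P_0$. This is a left ideal, and hence a Sylow 2-subgroup of $G$. The projection $P_0\to\overline G$ is an isomorphism for both laws, and
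$$(y\circ g)(y_1\circ g_1)=\big(y\circ y_1^{\chi(g)}\big)\circ(gg_1)\qquad(y,y_1\in O,\ g,g_1\in P_0).\tag{5}$$
So $P_0$ determines the structure.

Conversely, let $P_0$ be any of the $q$ Sylow 2-subgroups of $G$. These are conjugate under $O$. Give $P_0$ the structure of $\overline G$, and define a group law on $G$ by (5). Left $\circ$-multiplication by $y\in O$ is a translation. Left $\circ$-multiplication by $g\in P_0$ is
$$y_1g_1\mapsto g\cdot y_1^{\mu(g)}\lambda_g(g_1),$$
which is affine because $\chi$ is $\lambda$-invariant. So (5) is a structure with the required data.

It remains to count the choices of $P_0$ that give the same structure. These are the $\lambda$-invariant Sylow 2-subgroups of $N$. If $\chi=1$, there is only one. If $\chi\ne1$, the Sylow 2-subgroups of $N$ are the $q$ distinct groups $yP_0y^{-1}$ with $y\in O$. For $g\in P_0$, the map $\lambda_g$ replaces $y$ by $y^{\mu(g)}$. So all $q$ are invariant if $\mu=1$, that is, if $\chi=\varepsilon$. Otherwise only $P_0$ is invariant.

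Hence there is one structure if $\chi=\varepsilon$, and there are $q$ otherwise. ∎

## 5. Proofs of the theorems

**Theorem B.** Proposition 3 lists the structures on $\overline G$. By Proposition 6, the admissible pairs $(\mu_q,\nu_q)$ are $(\varepsilon,\varepsilon)$ when $\chi_q=1$, and $(\varepsilon,\varepsilon\chi_q)$ and $(\varepsilon\chi_q,\varepsilon)$ when $\chi_q\ne1$. The count in that proposition then gives the weights $q$, $2$ and $2q$. ∎

**Theorem A.** The sum $\sum_{\chi\in X}w_q(\chi)$ equals $q+2$, $3q$ and $5q+2$ for kinds A, B and F respectively. The total multiplicities of these kinds are $A_k$, $B_k$ and $F_k$. ∎

**Theorem C.** For $n\ge3$, the group $\operatorname{Aut}G$ maps onto the group of automorphisms of $\overline G$ that preserve its rotations. By Proposition 6, isomorphism classes correspond to the orbits of the latter group on the data consisting of a structure on $\overline G$ and an admissible pair $(\mu_q,\nu_q)$ for each $q$.

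If $|X|=2$, there are three admissible pairs for each $q$, and every automorphism of the structure on $\overline G$ fixes them. If $|X|=4$, there are seven. An automorphism fixes all seven if it preserves the two classes of reflections. Otherwise it acts as an involution fixing only the three with $\chi_q\in\{1,\varepsilon\}$.

So a class in the three rows of the table of Proposition 3 contributes $3^\omega$, $\frac12(7^\omega+3^\omega)$ and $7^\omega$ classes respectively. Summing gives the theorem. ∎

### Comparison with earlier counts

In Theorem B the type is $D_n$ exactly when $P\cong D_d$ and all the $\chi_q$ equal a single nontrivial character with cyclic kernel. This gives
$$\mathcal H(n,D_n)=2^\omega,\quad(1+2m)2^\omega,\quad(2+4m)2^\omega,\quad(8+2n)2^\omega$$
for $k=0,1,2$ and $k\ge3$ respectively, which is Kohl's theorem.

For $n=2^k\ge16$, Table 1 gives $n/2$ structures of type $Z_{2n}$ and $4n$ of type $Z_n\times Z_2\cong W(1)$, as in [4].

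Theorem A gives $\mathcal H(6)=40$ and $\mathcal H(12)=390$. These are the sums of the dihedral rows in the computed tables of [11].
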